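\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\slt{\mathfrak{sl}_2}
\let\ka\kappa
\let\la\lambda
\let\der\partial
\let\ox\otimes
\let\mc\mathcal
\let\on\operatorname
\def\st{{\mathrm{st}}}
\def\Fil{\on{Fil}}

\begin{document}

\title[Completeness of hypergeometric solutions modulo $p^s$]
{Completeness of the hypergeometric solutions of the $\slt$ qKZ and KZ equations modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{qKZ equations, KZ equations, hypergeometric solutions, Dunkl operators, $F$-crystals}
\subjclass[2020]{11D79 (12H25, 14F30, 32G34, 33C52)}

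\begin{abstract}
We consider the $\slt$ qKZ and KZ equations modulo $p^s$ with integer step $\ka\ge2$ and with values in the singular vectors of weight $n-2l$ in the $n$-th tensor power of the vector representation. Let $m=\lfloor (n-2l+1)/\ka\rfloor\ge1$. For all but finitely many primes $p$, we prove that every solution which lifts modulo all powers of $p$ is a combination of hypergeometric solutions, and that such solutions generate a free module of rank $\binom{l+m-1}{l}$. The same number counts the bounded $p$-adic solutions of the KZ equations in a general residue disc.

The two systems are related by an explicit operator, which identifies their symmetric polynomial solutions modulo every integer. For $\ka=2$ and odd $n$ we also count all solutions modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the Knizhnik--Zamolodchikov (KZ) differential equations and their difference version, the qKZ equations, are solved by multidimensional hypergeometric integrals. For generic parameters these integrals give all solutions.

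Modulo an integer $N$, the integrand can be replaced by a polynomial and the integral by one of its coefficients. This was done in \cite{SV2} for the KZ equations and in \cite{MV1} for the qKZ equations. The resulting solutions are called $N$-hypergeometric. Two problems were posed in \cite{MV1}: to describe the module they generate, and to decide whether there are other solutions.

Let the equations have step $\ka$ and values in the singular vectors of weight $n-2l$ in $V^{\ox n}$, where $V$ is the vector representation of $\slt$. For prime $N=p$ and $l=1$, both problems were solved in \cite{VV1,MV2}. The $p$-hypergeometric KZ solutions for higher $l$ were counted, under arithmetic restrictions, in \cite{V1}. For $\ka=2$ and odd $n$, it was shown in \cite{BMV} that all KZ solutions modulo a large prime are hypergeometric if $l=2$, and that this fails for $l=3$.

Less is known modulo $p^s$. For $l=1$ and special $n,\ka$, the limit of the hypergeometric KZ solutions as $s\to\infty$ was constructed in \cite{VZ,V2}. It was suggested in \cite{VZ} that the limit consists of exactly the bounded $p$-adic solutions. This was proved in \cite{VV2} for $l=1$, $\ka=2$ and odd $n$, and the general case was proposed there as a project. That proof uses the fact that all solutions modulo $p$ are hypergeometric, so by \cite{BMV} it does not extend to all $l$.

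\smallskip

In this paper we prove completeness for all $l$, all integers $\ka\geq2$ and both systems. Put
\begin{equation}\label{md}
m=\Big\lfloor\frac{n-2l+1}{\ka}\Big\rfloor,\qquad d=\binom{l+m-1}{l},
\end{equation}
and assume that $m\ge1$. Our main result, Theorem \ref{main}, holds for all but finitely many primes $p$. It says:
\begin{quote}
\emph{For every $s$ there is $s'$ such that every solution modulo $p^{s'}$ is, modulo $p^s$, a unique combination of $d$ explicit hypergeometric solutions.}
\end{quote}
Thus no other solutions survive in the $p$-adic limit, and the limiting module is free of rank $d$. Theorem \ref{local} gives the corresponding description of the bounded solutions of the KZ equations. The assumption $m\ge1$ is the natural one: if $m=0$, the coefficients used in \cite{SV2} all vanish whenever $N$ is odd and $N\equiv1\pmod\ka$.

The passage from $s'$ to $s$ cannot be omitted. For $\ka=2$ and odd $n$ we compute the dimension of the space of all solutions modulo $p$ for every $l$, see Theorem \ref{two}. For $n=2l+1$ and $l=1,\dots,6$ it equals $1,1,2,4,8,17$, while $d=1$.

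\smallskip

The proof has two parts. First we show that the difference problem is equivalent to the differential one. We give an explicit automorphism $\Theta$ of $\Z[z_1,\dots,z_n]$ which carries the symmetric polynomial qKZ solutions bijectively onto the symmetric polynomial KZ solutions, modulo every $N$, see Theorem \ref{equiv}. The commuting operators defining $\Theta$ are Cherednik's trigonometric Dunkl operators, in the shifted form considered in \cite{Su}. Up to conventions, $\Theta^{-1}$ is the dehomogenization operator of Knop and Sahi \cite{Kn,Sa}. Our contribution here is the application to the two systems of equations.

Then we treat the KZ equations. Solutions that lift to all orders span a module on which the divided powers of the connection act integrally. We map this module to the cohomology of a cyclic covering and apply Frobenius. Modulo $p$, the vectors killed by a power of Frobenius form an invariant subspace orthogonal to a holomorphic form. An explicit identity shows that this subspace is zero, and this bounds the rank by $d$. The principle that bounded solutions have minimal Frobenius slope goes back to Dwork; see \cite{CT,T} for general results, in particular for irreducible $F$-isocrystals on curves. We do not use those results, and we do not assume that the KZ connection is irreducible.

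We give no bounds for $s'$ or for the exceptional primes. The solutions that do not lift are counted only in the case of Theorem \ref{two}.

\smallskip

Section \ref{s2} contains the definitions. In Section \ref{s3} we construct $\Theta$. In Section \ref{s4} we prove that the $d$ hypergeometric solutions are independent. The bound on the rank is obtained in Section \ref{s5}. The main theorem is stated and proved in Section \ref{s6}. Section \ref{s7} treats the step $\ka=2$.

\section{Difference and differential equations}\label{s2}

\subsection{Notations}
Let $v_1,v_2$ be the standard basis of $V$, with $ev_2=v_1$. Fix $1\le l\le n/2$, and let $\mc I_l$ be the set of $l$-element subsets of $\{1,\dots,n\}$. The vector $v_I\in V^{\ox n}$ has $v_2$ in the positions from $I$ and $v_1$ elsewhere. A vector $f=\sum_{I\in\mc I_l}f_Iv_I$ is singular if
\begin{equation}\label{sing}
\sum_{b\notin J}f_{J\cup b}=0\qquad\text{for all } J\in\mc I_{l-1}.
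\end{equation}
Let $W_l$ be the lattice of singular vectors with integer coordinates. For $p>n$, the solutions of \eqref{sing} over a $\Z_{(p)}$-algebra $C$ form the module $C\ox W_l$.

Put $z=(z_1,\dots,z_n)$ and $\der_a=\der/\der z_a$. The operator $P^{(a,b)}$ transposes two tensor factors, and $s_{ab}$ transposes the variables $z_a,z_b$. We write $P_a=P^{(a,a+1)}$ and $s_a=s_{a,a+1}$.

\subsection{The equations}
Let $R(u)=(u-P)/(u-1)$. The qKZ equations are
\begin{gather*}
f(z_1,\dots,z_a-\ka,\dots,z_n)=K_af(z),\qquad a=1,\dots,n,\\
K_a=R^{(a,a-1)}(z_a-z_{a-1}-\ka)\cdots R^{(a,1)}(z_a-z_1-\ka)\,
R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1}).
\end{gather*}
The KZ equations are
\[
\ka\,\der_af=\sum_{b\ne a}\frac{P^{(a,b)}-1}{z_a-z_b}\,f,\qquad a=1,\dots,n.
\]
When $\ka$ is invertible, we write them as $\nabla_af=0$ with $\nabla_a=\der_a-\ka^{-1}\sum_{b\ne a}\frac{P^{(a,b)}-1}{z_a-z_b}$. Both systems make sense for functions with values in any $S_n$-module.

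Let $p\nmid\ka$, and let $A_s$ be the ring of fractions of $(\Z/p^s)[z]$ with denominators not divisible by $p$. A \emph{solution modulo $p^s$} is a solution with coefficients in $A_s$. Unless stated otherwise, it has values in $W_l$. The \emph{quasi-constants} of the qKZ equations are the elements of $A_s$ that are $\ka$-periodic in every variable. Those of the KZ equations are the elements killed by all $\der_a$. In both cases the solutions form a module over the quasi-constants.

\subsection{Symmetric solutions}
Put $(\pi f)(z)=f(z_2,\dots,z_n,z_1+\ka)$. A \emph{symmetric solution} of the qKZ equations is a function such that
\begin{equation}\label{symq}
s_af=P_aR^{(a,a+1)}(z_a-z_{a+1})f\quad(1\le a<n),\qquad f=P_1\cdots P_{n-1}\,\pi f .
\end{equation}
These relations imply the qKZ equations \cite[Lemma 2.1]{MV1}. A solution of the KZ equations is \emph{symmetric} if $s_af=P_af$ for all $a$.

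\subsection{Hypergeometric solutions}\label{hyp}
Let $0<\ka<N$ be coprime integers. Let $k,k'$ be the least positive integers with $\ka k\equiv-1$ and $\ka k'\equiv2\pmod N$. For $t=(t_1,\dots,t_l)$ and $I=\{a_1,\dots,a_l\}$ put
\begin{gather*}
\Delta=\prod_{i<j}(t_i-t_j),\qquad Q=\prod_{i=1}^l\prod_{a=1}^n(t_i-z_a),\qquad
w_I=\sum_{\tau\in S_l}\prod_{i=1}^l\frac1{t_{\tau(i)}-z_{a_i}},\\
U^0=Q^k\Delta^{k'}\sum_{I\in\mc I_l}w_Iv_I .
\end{gather*}
Let $r=(r_1,\dots,r_l)$ with all $r_i\equiv-1\pmod N$. The coefficient $f^0_r(z)$ of $t_1^{r_1}\cdots t_l^{r_l}$ in the polynomial $U^0$ is homogeneous. Modulo $N$, it is singular and solves the KZ equations, see \cite{SV2} and \cite[Theorem 6.1]{MV1}.

The qKZ solutions $f_r(z)$ of \cite{MV1} are defined in a similar way, with Pochhammer polynomials in place of powers. We need only the following two properties \cite[Theorem 5.1 and Proposition 6.2]{MV1}. Modulo $N$, the polynomial $f_r$ is singular and satisfies \eqref{symq}. Moreover,
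\begin{equation}\label{top}
f_r=f_r^0+\text{terms of lower degree}.
\end{equation}

\section{From difference to differential equations}\label{s3}

\subsection{Dunkl operators}
Let $C$ be a commutative ring and $\ka\in C$. The Dunkl operators
\[
D_a=\ka\der_a+\sum_{b\ne a}\frac1{z_a-z_b}(1-s_{ab})
\]
act on $C[z]$ and commute \cite{D}. Put
\[
Y_a=1+D_a,\qquad \zeta_a=z_aY_a+\sum_{b>a}s_{ab},\qquad \Pi=Y_1s_1\cdots s_{n-1}.
\]

\begin{lem}\label{rel}
The operators $\zeta_a$ commute. We have $s_a\zeta_a=\zeta_{a+1}s_a+1$, and $s_a$ commutes with $\zeta_b$ for $b\ne a,a+1$. Also $\Pi\zeta_a=\zeta_{a+1}\Pi$ for $a<n$, and $\Pi\zeta_n=(\zeta_1+\ka)\Pi$.
\end{lem}

\begin{proof}
The definition gives $[Y_a,z_b]=-s_{ab}$ for $a\ne b$, and $[Y_a,z_a]=\ka+\sum_{b\ne a}s_{ab}$. Hence the operators $u_a=z_aY_a$ satisfy $[u_a,u_b]=(u_b-u_a)s_{ab}$. The Jucys--Murphy elements $\sum_{b>a}s_{ab}$ commute. So for $a<b$ we get $[\zeta_a,\zeta_b]=[u_a,u_b]+[s_{ab},u_b]=0$. The relations with $s_a$ follow by conjugation.

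Conjugation by $s_1\cdots s_{n-1}$ takes $\zeta_a$ to $\zeta_{a+1}+s_{1,a+1}$ for $a<n$, and takes $\zeta_n$ to $u_1$. The commutators above give $Y_1(\zeta_{a+1}+s_{1,a+1})=\zeta_{a+1}Y_1$ and $Y_1u_1=(\zeta_1+\ka)Y_1$. This proves the last two relations.
\end{proof}

\subsection{The transform}
Define
\[
\Theta:C[z]\to C[z],\qquad \Theta(g)=g(\zeta_1,\dots,\zeta_n)\cdot1 .
\]
The operator $\zeta_a-z_a$ preserves degrees. Hence $\Theta(g)-g$ has lower degree than $g$, and $\Theta$ is bijective. We apply $\Theta$ to vector-valued polynomials coefficientwise.

\begin{thm}\label{equiv}
Let $W$ be any $C[S_n]$-module.
\begin{enumerate}
\item[(i)] A polynomial $f\in C[z]\ox W$ is a symmetric solution of the qKZ equations if and only if $\Theta f$ is a symmetric solution of the KZ equations.
\item[(ii)] The map $\Theta$ is a ring isomorphism from the symmetric $\ka$-periodic polynomials onto the symmetric polynomials killed by all $\ka\der_a$. For $c$ in the first ring and any $g$, we have $\Theta(cg)=\Theta(c)\Theta(g)$.
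\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma_a=s_a+(z_a-z_{a+1})^{-1}(1-s_a)$. The operators $\sigma_a,\pi$ have the same commutation relations with $z_1,\dots,z_n$ as $s_a,\Pi$ have with $\zeta_1,\dots,\zeta_n$. All four operators fix $1$. By induction on the degree,
\[
\Theta\sigma_a=s_a\Theta,\qquad \Theta\pi=\Pi\Theta .
\]
After clearing denominators, the first equations in \eqref{symq} read $P_af=\sigma_af$. For $g=\Theta f$ they are therefore equivalent to $P_ag=s_ag$. Assume that they hold. Then $P_1\cdots P_{n-1}\,s_1\cdots s_{n-1}\,g=g$, so the last equation in \eqref{symq} is equivalent to $Y_1g=g$, that is, to $D_1g=0$. By symmetry this means that $D_ag=0$ for all $a$. Since $s_{ab}g=P^{(a,b)}g$, these are the KZ equations. This proves (i).

For the trivial module $W=C$, part (i) gives a bijection between the two rings in (ii). Multiplication by $\Theta(c)$ commutes with all $D_a$, $s_{ab}$ and $z_a$. Hence $\Theta(cg)=g(\zeta)\Theta(c)=\Theta(c)\Theta(g)$.
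\end{proof}

\begin{ex}
Let $n=3$, $l=1$, $\ka=2$, $N=5$. The solution $f_4$ computed in \cite{MV1} is
\[
(14-z_1-2z_2-2z_3,\ \ 10-2z_1-z_2-2z_3,\ \ 6-2z_1-2z_2-z_3).
\]
We have $\Theta(z_a)=z_a+3-a$. So $\Theta$ changes the constant terms to $10,5,0$, and $\Theta f_4\equiv f_4^0\pmod5$.
\end{ex}

\subsection{Nonsymmetric solutions}

\begin{lem}\label{descent}
For each of the two systems, every solution modulo $p^s$ is a combination of symmetric polynomial solutions with quasi-constant coefficients.
\end{lem}

\begin{proof}
The operators $s_a\circ P_aR^{(a,a+1)}(z_a-z_{a+1})$ and $P_1\cdots P_{n-1}\pi$ generate an action of $S_n\ltimes\Z^n$. The $\Z^n$-invariants are the qKZ solutions, and the invariants of the whole group are the symmetric solutions, see \cite{C} and the computation in \cite[Lemma 2.1]{MV1}. So $S_n$ acts semilinearly on the solutions. The same is true for the KZ equations, with the operators $s_aP_a$.

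Put $\xi_a=(z_a^p-z_a)^{p^s}$ in the first case and $\xi_a=z_a^{p^s}$ in the second. These are quasi-constants. For a solution $f$ and $0\le\nu_a<a$, the $n!$ solutions $\sum_{w\in S_n}w(\xi^\nu)\,w(f)$ are symmetric. The determinant of the matrix $(w(\xi^\nu))$ is, up to sign, a power of $\prod_{a<b}(\xi_a-\xi_b)$, so it is invertible. Thus $f$ is a combination of symmetric solutions.

Finally, every denominator $g$ divides a symmetric quasi-constant polynomial not divisible by $p$. In the first case take the product of all permutations of all translates of $g$. In the second take $\prod_w w(g)^{p^s}$.
\end{proof}

\begin{cor}\label{same}
The solution spaces modulo $p$ of the qKZ and KZ equations have the same dimension over their fields of quasi-constants.
\end{cor}

\begin{proof}
By Galois descent and clearing of denominators, each dimension is the rank of the module of symmetric polynomial solutions over the symmetric quasi-constant polynomials. Theorem \ref{equiv} identifies these two modules.
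\end{proof}

\section{Linear independence of hypergeometric solutions}\label{s4}

From now on $\ka\ge2$ is an integer and $p>n$ is a prime not dividing $\ka$. Let $q$ be the least positive power of $p$ with $q\equiv1\pmod\ka$, and let $N$ be a positive power of $q$. Then
\[
k=(N-1)/\ka,\qquad k'=N-2k .
\]
Let $\mc M$ be the set of integer sequences $m\ge\la_1\ge\dots\ge\la_l\ge1$, with $m$ as in \eqref{md}. It has $d$ elements. For $\la\in\mc M$, denote by $f_{\la,N}$ and $f^0_{\la,N}$ the solutions of Section \ref{hyp} with
\[
r_i=(\la_i+l-i)N-1 .
\]

\begin{lem}\label{range}
The coefficient of $\prod_i t_i^{\nu_iN-1}$ in $U^0$ is zero unless $\nu$ is a permutation of $(\la_i+l-i)_i$ for some $\la\in\mc M$. In that case it is $f^0_{\la,N}$ times the sign of the permutation.
\end{lem}

\begin{proof}
The number $k'$ is odd, so $U^0$ is skew-symmetric in $t$. Its degree in $t_i$ is at most $(l-1)N+(n-2l+2)k-1$. This is less than $(l+m)N-1$, because $n-2l+2\le\ka(m+1)$.
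\end{proof}

The next lemma is proved by taking leading terms, as in \cite{V1} for $N=p$.

\begin{lem}\label{indep}
The vectors $f^0_{\la,N}$, $\la\in\mc M$, are linearly independent over $\F_p(z)$. So are the vectors $f_{\la,N}$, and so are the vectors $\Theta f_{\la,N}$.
\end{lem}

\begin{proof}
By \eqref{top}, it suffices to treat $f^0_{\la,N}$. We prove a more general statement by induction on $n$, keeping $k,k'$ fixed. Let $n,l,\eta\ge0$ and $\eta+n-2l+1<p$. Let $\mc M(n,l,\eta)$ be the set of sequences $\la_1\ge\dots\ge\la_l\ge1$ with
\[
\eta\le\ka\la_i\le\eta+n-2l+1\qquad\text{for all } i.
\]
Let $g_\la^{n,l,\eta}$ be the coefficient of $\prod t_i^{(\la_i+l-i)N-1}$ in $(t_1\cdots t_l)^{k\eta}\,U^0_{n,l}$, where $U^0_{n,l}$ is the polynomial $U^0$ for the given $n,l$. We claim that these vectors are independent. The lemma is the case $\eta=0$.

The claim is clear if $l=0$ or if the set is empty. Otherwise $n\ge1$. Separating the last tensor factor, we have
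\[
U^0_{n,l}=\prod_i(t_i-z_n)^k\Big(U^0_{n-1,l}\ox v_1+\sum_{j=1}^l\frac{X_j\ox v_2}{t_j-z_n}\Big),
\]
where the polynomials $X_j$ do not depend on $z_n$, and
\[
X_l=\prod_{b<n}(t_l-z_b)^k\prod_{i<l}(t_i-t_l)^{k'}\;U^0_{n-1,l-1}(t_1,\dots,t_{l-1}).
\]

Suppose that $\ka\la_l>\eta$. Then $\la\in\mc M(n-1,l,\eta+1)$, and the $v_1$-component of $g^{n,l,\eta}_\la$ at $z_n=0$ is $g_\la^{n-1,l,\eta+1}$.

Suppose that $\ka\la_l=\eta$. Then we are taking the coefficient of $t_l^\delta$ in $U^0_{n,l}$, where $\delta=\la_lN-1-k\eta=\la_l-1$. For $1\le j\le\delta$ we have $\ka(k-j)\equiv-(1+\ka j)\not\equiv0\pmod p$, so $\binom{k-1}{\delta}\not\equiv0$. The vector $g_\la^{n,l,\eta}$ is divisible by $z_n^{k-1-\delta}$, and only the term $j=l$, with $t_l=0$ in $X_l$, contributes to this power. Since $k\eta+k+k'=k(\eta-1)+N$, the quotient at $z_n=0$ equals
\[
\pm\binom{k-1}{\delta}\,(z_1\cdots z_{n-1})^k\;g^{n-1,l-1,\eta-1}_{(\la_1,\dots,\la_{l-1})}\ox v_2 .
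\]
Here $(\la_1,\dots,\la_{l-1})\in\mc M(n-1,l-1,\eta-1)$.

So, after these divisions and the substitution $z_n=0$, the matrix of our vectors is block triangular. The rows of each of its two diagonal blocks are independent by induction.
\end{proof}

\begin{lem}\label{recur}
There is a $d\times d$ matrix $B(z)$ over $\F_p[z]$, independent of $N$ and with $\det B\ne0$, such that
\[
f^0_{\la,qN}\equiv\sum_{\mu\in\mc M}B_{\la\mu}(z_1^N,\dots,z_n^N)\,f^0_{\mu,N}\pmod p .
\]
\end{lem}

\begin{proof}
Put $G=(Q\Delta^{\ka-2})^{(q-1)/\ka}$. When $N$ is replaced by $qN$, the polynomial $U^0$ is multiplied by $G^N\equiv G(t^N,z^N)$. Now use Lemma \ref{range}. The determinant is nonzero by Lemma \ref{indep}.
\end{proof}

\section{The cyclic covering and its Frobenius}\label{s5}

In this section $n-2l+1\ge\ka$.

\subsection{A cyclic covector}
For a subset $J$ with $|J|\le l$ put
\[
\ell_J(f)=\sum_{I\supset J}f_I\prod_{b\in I\setminus J}z_b,\qquad \ell=\ell_\emptyset .
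\]

\begin{lem}\label{cyclic}
Let $\Bbbk\supset\F_p(z)$ be a field to which the derivations $\der_a$ extend. A subspace of $\Bbbk\ox W_l$ which is stable under all $\nabla_a$ and is killed by $\ell$ is zero.
\end{lem}

\begin{proof}
Let $f$ be singular, $|J|=j<l$, and $a\notin J$. We claim that
\begin{equation}\label{step}
\ka\der_a\ell_J(f)-\ka\ell_J(\nabla_af)-\sum_{b\in J}\frac{\ell_{(J\cup a)\setminus b}(f)-\ell_J(f)}{z_a-z_b}
=(\ka-n+l+j-1)\,\ell_{J\cup a}(f).
\end{equation}
The first two terms add up to $\ka\,\ell_{J\cup a}(f)+\sum_{b\ne a}T_b$, where
\[
T_b=\frac{\ell_J(P^{(a,b)}f-f)}{z_a-z_b}.
\]
For $b\in J$, the term $T_b$ equals the corresponding fraction in \eqref{step} plus $\ell_{J\cup a}(f)$.

Now let $b\notin J$. The coordinates $f_I$ with $a\in I$, $b\notin I$ contribute $-(n-l)\ell_{J\cup a}(f)$ in total. The coordinates with $b\in I$, $a\notin I$ contribute
\[
\sum_{I'}\ \prod_{c\in I'\setminus J}z_c\sum_{b\notin I'\cup a}f_{I'\cup b},
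\]
where $I'\in\mc I_{l-1}$ contains $J$ and does not contain $a$. By \eqref{sing} this is $-\ell_{J\cup a}(f)$. This proves \eqref{step}.

The coefficient on the right of \eqref{step} lies between $-n$ and $-1$, so it is nonzero modulo $p$. By induction on $|J|$, all $\ell_J$ vanish on the subspace. For $|J|=l$ we have $\ell_J(f)=f_J$.
\end{proof}

\subsection{Holomorphic forms}
We work over $\Q(\mu_\ka)(z)$. Let $X\subset\mathbb A^l$ be given by $Q\Delta\ne0$. Let $\bar X$ be the fiber of $\overline M_{0,n+l+1}\to\overline M_{0,n+1}$ over $(z_1,\dots,z_n,\infty)$. It is a smooth compactification of $X$ by a simple normal crossing divisor $Z$. The components of $Z$ are denoted by $Z_J$, $Z_{J,a}$, $Z_{J,\infty}$. On them the variables $t_i$, $i\in J$, collide with each other, tend to $z_a$, or tend to $\infty$, respectively.

Let $\mc U\to X$ be the covering $y^\ka=\Delta^2/Q$, and put
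\[
\omega_0=y\,dt,\qquad dt=dt_1\wedge\dots\wedge dt_l .
\]
The group $\mu_\ka\times S_l$ acts on $\mc U$, with $S_l$ fixing $y$. It acts on $\omega_0$ by a character $\chi$. Choose an equivariant smooth projective compactification $\mc Y\to\bar X$ of $\mc U$ with simple normal crossing boundary $Z'$.

We measure the order of a top form along a component of $Z$ as a section of $\Omega^l(\log Z)$. For $|J|=j$ the orders are as follows:
\[
\begin{array}{c|ccc}
 & Z_J & Z_{J,a} & Z_{J,\infty}\\ \hline
dt & j-1 & j & -j\\
y & j(j-1)/\ka & j(j-2)/\ka & j(n-2l+j+1)/\ka
\end{array}
\]
A form $g\omega_0$ with $g$ regular on $X$ is holomorphic on $\mc Y$ if and only if all its orders are positive.

\begin{lem}\label{holo}
The space $H^0(\mc Y,\Omega^l)^\chi$ consists of the forms $g\omega_0$, where $g$ is a symmetric polynomial of degree at most $m-1$ in each $t_i$. It has dimension $d$ and contains $\omega_0$.
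\end{lem}

\begin{proof}
By the table, these forms are holomorphic. Conversely, a holomorphic form of character $\chi$ is $g\omega_0$ with $g$ symmetric and regular on $X$. The order along $t_i=z_a$ shows that $g$ has no pole there. A pole of $g$ along $t_i=t_j$ would have even order, and $2/\ka+1-2\le0$, so there is none. The order along $t_i=\infty$ gives $\ka(\deg_{t_i}g+1)<n-2l+2$.
\end{proof}

\subsection{The KZ connection in cohomology}
Put
\[
H=H^l_{dR}(\mc U)^{\chi^{-1}}=\mathbb H^l(\mc Y,\Omega^\bullet(\log Z'))^{\chi^{-1}} .
\]
This space carries the Gauss--Manin connection and the Hodge filtration, and $H/\Fil^1=H^l(\mc Y,\mc O_{\mc Y})^{\chi^{-1}}$ has dimension $d$. Serre duality with $\omega_0$ defines a functional $\langle\cdot,\omega_0\rangle$ on $H$ which vanishes on $\Fil^1$. It is the Poincar\'e pairing with the class of $\omega_0$ in the compactly supported cohomology of $\mc U$.

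For a singular vector $f$ define
\[
\iota(f)=[\,y^{-1}w_f\,dt\,]\in H,\qquad w_f=\sum_If_Iw_I .
\]
By \cite{SV1}, the vector $\sum_I[y^{-1}w_I\,dt]\,v_I$ satisfies the KZ equations with parameter $-\ka$. The matrices $P^{(a,b)}$ are symmetric. Hence $\iota$ intertwines $\nabla$ with the Gauss--Manin connection, which we also denote by $\nabla$.

\begin{lem}\label{pair}
There is a nonzero constant $c$ such that $\langle\iota(f),\omega_0\rangle=c\,\ell(f)$.
\end{lem}

\begin{proof}
We use the residue formula for intersection numbers, cf.\ \cite{M}, and include its derivation. Up to the factor $\ka$, the pairing can be computed on $X$ with coefficients in the local systems of $y^{\pm1}$.

Let $\epsilon_\alpha>0$ be the order of $\omega_0$ along a component $Z_\alpha$ of $Z$. Extend $\mc O_Xy$ to the line bundle $\mc E$ on $\bar X$ whose connection has residues $\epsilon_\alpha$. Then $\omega_0$ is a global section of the complex $\mc A=\Omega^\bullet(\log Z)\ox\mc E$. As the residues are positive, both $\mc A$ and $\mc A(-Z)$ compute cohomology with compact support \cite{EV}.

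The form $w_f\,dt$ is logarithmic. By \eqref{sing}, the expansion of $w_f$ in $1/t_1,\dots,1/t_l$ is
\[
w_f=(t_1\cdots t_l)^{-2}\big(l!\,\ell(f)+\text{higher terms}\big).
\]
The table now shows that $w_f\,(dt)^{\ox2}$ is a regular section of $\Omega^l(\log Z)^{\ox2}$, and that it vanishes on all $Z_J$ and $Z_{J,a}$. In particular, $\omega'=y^{-1}w_f\,dt$ is a global section of $\Omega^l(\log Z)\ox\mc E^{-1}$.

Resolve $\mc A(-Z)$ by
\[
\mc A\to\bigoplus_\alpha\mc A|_{Z_\alpha}\to\bigoplus_{\alpha<\beta}\mc A|_{Z_\alpha\cap Z_\beta}\to\cdots.
\]
On $\mc A|_{Z_\alpha}$, the contraction $i_\alpha$ with the normal Euler field satisfies $\nabla i_\alpha+i_\alpha\nabla=\epsilon_\alpha$. Hence $\omega_0$ extends to a cocycle whose component on $\bigcap_{\alpha\in T}Z_\alpha$ is $\pm\prod_{\alpha\in T}(\epsilon_\alpha^{-1}i_\alpha)\,\omega_0$. Multiplication by the top form $\omega'$ kills all components with $|T|<l$. Taking the trace, we find that the pairing is a nonzero constant times
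\[
\sum_x\frac{\on{Res}_x\omega_0\cdot\on{Res}_x\omega'}{\prod_{Z_\alpha\ni x}\epsilon_\alpha},
\]
where $x$ runs over the points lying on $l$ components of $Z$.

Only the points with all $l$ components of the type $Z_{J,\infty}$ contribute. These are the $l!$ points corresponding to the chains $J_1\subset\dots\subset J_l$. At each of them the numerator is $l!\,\ell(f)$, and the denominator is the same positive number.
\end{proof}

\subsection{Frobenius}
Let $\Lambda$ be the ring of Witt vectors of $\overline\F_p$, and let $z^\circ\in\Lambda^n$. Put $\mc R=\Lambda[[z-z^\circ]]$, and let $\mc O$ be the $p$-adic completion of $\mc R_{(p)}$. This is a discrete valuation ring with uniformizer $p$. Denote its residue field by $\Bbbk$. The ring $\mc O$ has a lift $\varphi$ of the $q$-th power map with $\varphi(z_a)=z_a^q$.

The divided powers $\der^{[\nu]}=\prod_a\der_a^{\nu_a}/\nu_a!$ preserve $\mc O$. An element of $\Bbbk$ killed by all $\der_a^{[j]}$ with $0<j<q$ is a $q$-th power.

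Spread out $(\mc Y,Z')$ and the group action over an open subscheme of $\mathbb A^n_{\Z[\mu_\ka]}$. Shrink the subscheme so that the Hodge and de Rham cohomology are locally free and commute with base change, the Hodge spectral sequence degenerates, $\iota$ is defined, and Lemmas \ref{holo} and \ref{pair} hold with $c$ invertible. We exclude the finitely many primes over which some fiber of this subscheme is empty, and the primes that are at most $n$ or divide $\ka$. For the remaining primes we obtain, by extension of scalars, a free $\mc O$-module $H_{\mc O}$ with connection and a horizontal map
\[
\iota:\mc W\to H_{\mc O},\qquad \mc W=\mc O\ox W_l .
\]

\begin{prop}\label{frob}
There is a $\varphi$-semilinear map $F:H_{\mc O}\to H_{\mc O}$ such that:
\begin{enumerate}
\item[(i)] $\nabla_aF=qz_a^{q-1}F\nabla_a$;
\item[(ii)] the matrix of $F$ modulo $p$ has rank $d$;
\item[(iii)] if $F^j\iota(f)\equiv0\pmod p$ for some $j$, then $\ell(f)\equiv0\pmod p$.
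\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the $q$-th power Frobenius of logarithmic crystalline cohomology \cite{Ko}. It preserves the $\chi^{-1}$-component because $q\equiv1\pmod\ka$. Property (i) says that it is horizontal. Modulo $p$, the map $F$ kills $\Fil^1$ and induces Frobenius on $H^l(\mc Y,\mc O_{\mc Y})^{\chi^{-1}}$. We show that this induced map has an invertible matrix. Then (ii) follows, and (iii) follows from Lemma \ref{pair}.

Pass to the perfect closure of $\F_q(z)$. Let $\mc C$ be the $q^{-1}$-linear iterate of the Cartier operator on top forms. By Serre duality, it suffices to show that $\mc C$ is surjective on $H^0(\mc Y,\Omega^l)^\chi$.

For $N=q^j$ we have $y=(y/\Delta)^NQ^k\Delta^{k'}$. So $w_I\omega_0=(y/\Delta)^N\,U^0_I\,dt$, and Lemma \ref{range} gives
\[
\mc C^j(w_I\omega_0)=\sum_{\la\in\mc M}\big((f^0_{\la,N})_I\big)^{1/N}\;
\frac{\det\big(t_h^{\la_i+l-i-1}\big)_{h,i}}{\Delta}\;\omega_0 .
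\]
The Schur polynomials on the right give a basis of the space in Lemma \ref{holo}. For $j=1$ the formula shows that the forms $\mc C(w_I\omega_0)$ are holomorphic. For $j=2$, together with Lemma \ref{indep}, it shows that their images under $\mc C$ span all of $H^0(\mc Y,\Omega^l)^\chi$.
\end{proof}

\subsection{Divided powers of the connection}
For a free $\mc O$-module $M$ with a flat connection, put $\nabla^{[\nu]}=\prod_a\nabla_a^{\nu_a}/\nu_a!$ and
\[
M^\st=\{v\in M\mid \nabla^{[\nu]}v\in M\text{ for all }\nu\}.
\]
By the Leibniz rule, this is the largest submodule of $M$ stable under all $\nabla^{[\nu]}$.

\begin{prop}\label{bound}
The rank of $\mc W^\st$ is at most $d$.
\end{prop}

\begin{proof}
Let $L=H_{\mc O}^\st$ and $\bar L=L/pL$. For $v\in H_{\mc O}$ and formal variables $x_a$ we have
\begin{equation}\label{taylor}
\sum_\nu x^\nu\,\nabla^{[\nu]}Fv=\sum_\nu\prod_a\big((z_a+x_a)^q-z_a^q\big)^{\nu_a}\;F\nabla^{[\nu]}v .
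\end{equation}
Indeed, both sides have constant term $Fv$, and by Proposition \ref{frob}(i) both are killed by $\der/\der x_a-\nabla_a$. It follows that $F(L)\subset L$. Reducing \eqref{taylor} modulo $pL$, we get on $\bar L$
\begin{equation}\label{comm}
\nabla^{[q\nu]}F=F\nabla^{[\nu]},\qquad \nabla^{[\nu]}F=0\ \text{ if } \nu\notin q\Z^n .
\end{equation}
Let $\mc N\subset\bar L$ be the subspace of vectors killed by some power of $F$. By \eqref{comm}, it is stable under all $\nabla^{[\nu]}$.

\smallskip
\emph{Step 1: $\dim\bar L/\mc N\le d$.} The map $F$ is injective on $\bar L/\mc N$. We first check that its matrix is invertible. If not, there is a shortest relation $\sum c_iFv_i=0$ with independent $v_i\in\bar L/\mc N$ and $c_1=1$. Apply $\nabla_a^{[j]}$ with $0<j<q$. By \eqref{comm} we get $\sum(\der_a^{[j]}c_i)Fv_i=0$. This relation is shorter, so $\der_a^{[j]}c_i=0$. Hence $c_i=b_i^q$ with $b_i\in\Bbbk$, and $F(\sum b_iv_i)=0$, a contradiction.

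Put $h=\dim\bar L/\mc N$. By the above, no power of $F$ maps $\wedge^hL$ into $p\wedge^hL$. If $h>d$, then Proposition \ref{frob}(ii) gives $F^j(\wedge^hH_{\mc O})\subset p^j\wedge^hH_{\mc O}$. But for large $j$ we have $\wedge^hL\cap p^j\wedge^hH_{\mc O}\subset p\wedge^hL$. So $h\le d$.

\smallskip
\emph{Step 2: $\mc W^\st/p\mc W^\st$ embeds in $\bar L/\mc N$.} The map $\iota$ takes $\mc W^\st$ to $L$. Let $M$ be the kernel of $\mc W^\st\to\bar L/\mc N$. It is stable under all $\nabla^{[\nu]}$. By Proposition \ref{frob}(iii), its image in $\mc W/p\mc W$ is killed by $\ell$. By Lemma \ref{cyclic}, this image is zero.

Thus $p^{-1}M$ is a submodule of $\mc W$ stable under all $\nabla^{[\nu]}$. Hence $p^{-1}M\subset\mc W^\st$, and $M=p\mc W^\st$.
\end{proof}

\section{The main theorem}\label{s6}

\subsection{The statement of the theorem}

\begin{thm}\label{main}
Let $l\ge1$ and $n-2l+1\ge\ka\ge2$. For all but finitely many primes $p$ and every $s\ge1$, there is $s'\ge s$ with the following property. Let $N\ge p^{s'}$ be a power of $q$. Then every solution $f$ of the qKZ equations modulo $p^{s'}$ has a unique presentation
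\[
f\equiv\sum_{\la\in\mc M}c_\la\,f_{\la,N}\pmod{p^s}
\]
with quasi-constants $c_\la\in A_s$. The same holds for the KZ equations with the solutions $f^0_{\la,N}$.
\end{thm}

Call a solution modulo $p^s$ \emph{stable} if, for every $s'\ge s$, it is a quasi-constant combination of reductions of solutions modulo $p^{s'}$. The theorem applies to arbitrarily large $N$, so it gives the following.

\begin{cor}
For each of the two systems, the stable solutions modulo $p^s$ form a free module of rank $d=\binom{l+m-1}{l}$ over the quasi-constants. For every sufficiently large power $N$ of $q$, the $N$-hypergeometric solutions indexed by $\mc M$ reduce to a basis of it. \qed
\end{cor}

We prove the theorem first for the KZ equations and then for the qKZ equations.

\subsection{The KZ equations}\label{kzproof}
Let $A=\varprojlim A_s\subset\mc O$. Let $E_s$ be the submodule of $A\ox W_l$ generated by $p^sA\ox W_l$ and by all vectors that solve the KZ equations modulo $p^s$. These submodules decrease. Put $E=\bigcap_sE_s$.

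The module $A_s\ox W_l$ has finite length, so the images of the $E_{s'}$ in it stabilize. The stable images form a surjective inverse system with limit $E$. Hence for every $s$ there is $s'\ge s$ such that
\begin{equation}\label{ML}
E_{s'}\subset E+p^sA\ox W_l .
\end{equation}

Let $v\in E$. For any $j$ we can write $v\equiv\sum a_ig_i\pmod{p^j}$, where the $g_i$ are solutions modulo $p^j$. Then $\nabla^\nu v\equiv\sum(\der^\nu a_i)g_i\pmod{p^j}$. Taking $j$ large, we see that $\nabla^\nu v$ is divisible by $\prod\nu_a!$. So $E\subset\mc W^\st$, and $E$ has rank at most $d$ by Proposition \ref{bound}.

On the other hand, the $d$ vectors $f^0_{\la,N}$ lie in $E_{s'}$, and by Lemma \ref{indep} they are independent modulo $p$. By \eqref{ML}, the image of $E$ modulo $p$ has dimension at least $d$. Therefore $E$ is a direct summand of rank $d$, and
\begin{equation}\label{Est}
\mc O\ox_AE=\mc W^\st .
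\end{equation}

By \eqref{ML}, every solution modulo $p^{s'}$ reduces into $E/p^sE$. Any $d$ such solutions that are independent modulo $p$ reduce to a basis of $E/p^sE$. Applying $\nabla_a$ to the expansion of a solution in this basis, we see that the coefficients are quasi-constants. This proves the theorem for the KZ equations.

\subsection{The qKZ equations}
Take the same $s'$. By Lemma \ref{descent}, we may assume that $f$ is a symmetric polynomial solution modulo $p^{s'}$. By Theorem \ref{equiv}, the polynomials $\Theta f$ and $\Theta f_{\la,N}$ are symmetric KZ solutions modulo $p^{s'}$. The latter are independent modulo $p$ by Lemma \ref{indep}. So Section \ref{kzproof} gives
\[
\Theta f\equiv\sum_\la b_\la\,\Theta f_{\la,N}\pmod{p^s}
\]
with unique quasi-constants $b_\la$. By uniqueness they are symmetric.

Choose a common denominator $b$ of the $b_\la$ which is a symmetric quasi-constant polynomial not divisible by $p$. By Theorem \ref{equiv}(ii),
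\[
\Theta^{-1}(b)\,f\equiv\sum_\la\Theta^{-1}(bb_\la)\,f_{\la,N}\pmod{p^s}.
\]
All the scalar factors here are periodic, and $\Theta^{-1}(b)$ is not divisible by $p$. Dividing by it, we get the required presentation. It is unique by Lemma \ref{indep}. Theorem \ref{main} is proved.

\subsection{Bounded solutions}
The next theorem extends the result of \cite{VV2} from $l=1$, $\ka=2$ to all $l$ and $\ka$ in our range, for all but finitely many $p$.

\begin{thm}\label{local}
Let $n,l,\ka,p$ be as in Theorem \ref{main}. There is a nonzero polynomial $\delta\in\F_p[z]$ with the following property. Let $z^\circ\in\Lambda^n$ satisfy $\delta(z^\circ)\not\equiv0\pmod p$. Then the solutions of the KZ equations in $\Lambda[[z-z^\circ]]\ox W_l$ form a free $\Lambda$-module of rank $d$. Modulo $p^s$, each of them is a $\Lambda[[z-z^\circ]]$-linear combination of the $f^0_{\la,N}$, for every sufficiently large power $N$ of $q$.
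\end{thm}

\begin{proof}
Choose a $d\times d$ minor of the matrix $\big((f^0_{\la,q})_I\big)$ which is nonzero modulo $p$. Let $\delta$ be the product of this minor, of $\det B$ from Lemma \ref{recur}, and of $\prod_{a<b}(z_a-z_b)$. By Lemma \ref{recur}, the same minor of $\big((f^0_{\la,N})_I\big)$ is a unit of $\mc R=\Lambda[[z-z^\circ]]$ for every $N$.

The module $E$ has a unique basis for which the chosen submatrix is the identity. Modulo $p^s$, this basis is obtained from the $f^0_{\la,N}$, with $N$ large, by inverting that submatrix. So the basis lies in $\mc R\ox W_l$. By \eqref{Est}, its $\mc R$-span is
\[
E^\circ=\mc W^\st\cap(\mc R\ox W_l).
\]
Every solution in $\mc R\ox W_l$ belongs to $\mc W^\st$, and hence to $E^\circ$.

Since $\mc R[1/p]\cap\mc O=\mc R$, the module $E^\circ$ is stable under all $\nabla^{[\nu]}$. The map $v\mapsto\sum_\nu(z^\circ-z)^\nu\,\nabla^{[\nu]}v$ turns a basis of $E^\circ$ into a basis consisting of solutions. The coefficients of any other solution in this basis have zero derivatives, so they lie in $\Lambda$.
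\end{proof}

\section{All solutions modulo $p$ for $\ka=2$}\label{s7}

Let $\ka=2$ and $n=2g+1$. Then $d=\binom gl$. Put $\rho_{-1}=0$ and, for $0\le l\le g$,
\[
\rho_l=\sum_{0\le 2b\le l}\binom{g-b}{l-2b}\binom{l-b}{b}.
\]

\begin{thm}\label{two}
Let $1\le l\le g$. For all but finitely many $p$, the solutions modulo $p$ of the qKZ equations, and those of the KZ equations, form a space of dimension $\rho_l-\rho_{l-2}$ over the quasi-constants.
\end{thm}

\begin{proof}
By Corollary \ref{same}, it suffices to treat the KZ equations. Let $\mc W_l$ denote the KZ connection on $\F_p(z)\ox W_l$. By the Satake-type isomorphism of \cite{BMV}, for all but finitely many $p$ we have an isomorphism of connections
\[
\wedge^l\mc W_1\cong\mc W_l\oplus\wedge^{l-2}\mc W_1 .
\]
So it is enough to show that the solutions of $\wedge^l\mc W_1$ form a space of dimension $\rho_l$. By Cartier descent \cite[Theorem 5.1]{Kz}, this is the dimension of the common kernel of the $p$-curvature operators $\nabla_a^p$.

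By \cite[Theorems 1.8 and 1.13]{VV1}, for $p>n$ the space $\mc W_1$ has a basis $e_1,\dots,e_g$, $e'_1,\dots,e'_g$ in which $\nabla_a^p$ is a nonzero multiple of $\Psi(z_a^p)$, where
\[
\Psi(\xi)e_i=0,\qquad \Psi(\xi)e'_j=\xi^{j-1}\sum_{i=1}^g\xi^{i-1}e_i .
\]
On $\wedge^l\mc W_1$ these operators act as derivations. The degree of $\Psi(\xi)$ in $\xi$ is $2g-2<n$. So the common kernel consists of the vectors killed by $\Psi(\xi)$ identically in $\xi$.

The operator $\Psi(\xi)$ lowers the number $b$ of factors $e'_j$ by one, so we may consider each $b$ separately. Put $h=g-l+b$. We have
\[
\wedge^{l-b}\langle e_i\rangle\ox\wedge^b\langle e'_j\rangle\ \cong\ \wedge^{h}\langle e_i\rangle^*\ox\wedge^b\langle e'_j\rangle .
\]
Identify the right side with the polynomials in $x_1,\dots,x_h$, $y_1,\dots,y_b$ which have degree less than $g$ in each variable and are skew-symmetric in each of the two groups. Up to sign, $\Psi(\xi)$ becomes the substitution $x_1=y_1=\xi$.

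For $b=0$ the kernel is the whole space, of dimension $\binom gl$. For $b\ge1$ we have $h\ge1$, and the kernel consists of the polynomials
\[
G(x,y)\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_i-y_j)\prod_{i,j}(x_i-y_j),
\]
where $G$ is symmetric in each group and has degree at most $g-h-b=l-2b$ in each variable. There are $\binom{g-b}{l-2b}\binom{l-b}{b}$ independent such $G$ if $2b\le l$, and none otherwise. Summing over $b$ gives $\rho_l$.
\end{proof}

\begin{ex}
For $l=1,2$ the dimension is $\binom gl$, in agreement with \cite{VV1,MV2,BMV}. For $l=3$ it is $\binom g3+g-2$. By Theorem \ref{main}, the stable solutions form a subspace of dimension $\binom g3$. So for $l=3$ and $g\ge3$ both systems have solutions modulo $p$ that are not stable.
\end{ex}

\end{document}
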